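\documentclass[oneside]{amsart}
\usepackage{amssymb}
\advance\textwidth by +1.0in
\advance\oddsidemargin by -0.5in
\advance\evensidemargin by -0.5in

\newcommand{\cqd}{\ \hfill\rule[-1mm]{2mm}{3.2mm}\medskip}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Failure of Thurston's Theorem for Tame Maps in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in positive characteristic every self-map of a finite set of points is part of the
post-critical dynamics of a tamely ramified post-critically finite polynomial. In odd characteristic
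arbitrary tame jets can be prescribed. Thus Thurston's rigidity theorem, which Levy conjectured to hold
for tame maps, fails in every positive characteristic. We give a sharp bound for the number of moduli of
post-critically finite polynomials of degree prime to the characteristic, and we disprove
Tedeschi's dynamical Oort conjecture in every odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Thurston proved \cite{DH} that complex rational maps whose critical points have finite orbits are rigid.
Apart from the flexible Latt\`es maps, only finitely many conjugacy classes share a given critical portrait,
and they are all defined over $\overline{\mathbb{Q}}$. In characteristic $p$ this is false for wildly
ramified maps such as $z^p+az$, and Levy \cite[Conjecture 1.8]{L} conjectured that it remains true for the
tamely ramified ones. Rigidity is known for quadratic maps when $p\neq 2$ and for polynomials of degree less
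than $p$, see \cite{BIJL,P}.

We find that tameness leaves a great deal of freedom: on a finite set of points the dynamics can be chosen at will.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $S\subset k$ be a non-empty finite set.
\begin{enumerate}
\item[(a)] For every map $h:S\to S$ there is a tame post-critically finite polynomial $f\in k[z]$
such that $f|_S=h$, and whose post-critical set is the union of $S$ with a set of fixed critical points.
\item[(b)] Suppose that $p$ is odd. For each $s\in S$ let $F_s\in k[[z-s]]$ be a non-constant series such that
the order of $F_s-F_s(s)$ is prime to $p$. Then for every $m$ there is a tame post-critically finite polynomial
$f\in k[z]$ with $f\equiv F_s \bmod (z-s)^m$ for all $s\in S$.
\end{enumerate}
\end{theorem}

The points of $S$ may be algebraically independent, so there are tame post-critically finite families of
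arbitrarily large dimension. Part (b) is false for $p=2$, see Example \ref{two}. In characteristic zero the
closest result is due to DeMarco, Koch and McMullen \cite{DKM}, who realize every finite set of algebraic
points as a post-critical set, and every self-map of a finite set after a small perturbation of the set.

For polynomials of a fixed degree we measure how far rigidity can fail.

\begin{theorem}\label{dimension}
Let $f=z^d+a_2z^{d-2}+\cdots+a_d$ be a post-critically finite polynomial over a field of characteristic $p$,
where $p\nmid d$. Then $\mathbb{F}_p(a_2,\ldots,a_d)$ has transcendence degree at most $\lfloor d/p\rfloor$.
This bound is attained for every such $d>p$. If moreover $d\not\equiv 1 \bmod p$, it is attained by a tame
polynomial whose finite critical points are simple and fixed.
\end{theorem}

Pink \cite{P} deduced from rigidity that post-critically finite quadratic maps in odd characteristic lift to
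characteristic zero together with their iterated monodromy groups. The {\it dynamical Oort conjecture} of
Tedeschi \cite[Conjecture 1.3]{T} predicts such a lift for every separable post-critically finite map whose
iterated inertia groups are procyclic, and in particular for every tame one. It already fails for the second iterate.

\begin{theorem}\label{oort}
Let $p$ be odd. For all but finitely many $c\in\Fbar$ the map
$$
f(z)=\frac{z^p+2z^{p-1}+c}{z^{p-2}-1}
$$
is tame and post-critically finite of degree $p$, and has no lift $\tilde f$ to characteristic zero such that
the geometric monodromy groups of $\tilde f\circ\tilde f$ and $f\circ f$ are isomorphic as permutation groups.
\end{theorem}

Theorem 1.10 of the preprint \cite{L} asserts rigidity for tame maps with a superattracting cycle, and is
incompatible with our results; see Example \ref{levy}. Post-critically finite polynomials in characteristic $p$
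are also the subject of a recent preprint of Ingram \cite{I2}. We have not been able to consult its text, and
we claim no priority for any statement that it may contain.

The proof of Theorem \ref{main} starts from Schr\"oder's iteration \cite{Sc} for solving an equation $u(z)=t$.
Its critical points are the solutions, which are fixed, and some others that do not depend on $t$. In characteristic
$p$ this stays true when the constant $t$ is replaced by a polynomial in $z^q$, for a suitable power $q$ of $p$.
This gives enough parameters to steer the remaining critical points. The use of $p$-th powers to deform a cover
without moving its ramification is well known, see for instance \cite{O}, and fourth powers play this role for
tame covers in characteristic two in \cite{SY}.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $K=k(z)$. The degree of a rational
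function at infinity, $-\ord_\infty$, is denoted by $\deg_\infty$.

\subsection{Post-critically finite maps}

\begin{definition}
A point of $\mathbb{P}^1$ is {\it critical} for a rational map $f$ if the local degree of $f$ there is at least $2$,
and it is a {\it simple} critical point if this local degree is $2$. The map is {\it tame} if all its local degrees,
including the one at infinity, are prime to $p$.
\end{definition}

\begin{definition}
The {\it post-critical set} of a separable map $f$ of degree at least $2$ is the union of the forward orbits of its
critical values. If it is finite, $f$ is {\it post-critically finite}. The {\it critical portrait} then records the action
of $f$, with local degrees, on the critical and post-critical points.
\end{definition}

\subsection{Expansions over $q$-th powers}

Fix a power $q\geq 3$ of $p$, and let $u\in k[z]$ satisfy $u'\neq 0$. Then $1,u,\ldots,u^{q-1}$ is a basis of $K$
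over $K^q=k(z^q)$. Hence there is a unique polynomial
$$
G(T)=A_0+A_1T+\cdots+A_{q-1}T^{q-1}\in K^q[T]\qquad\text{such that}\qquad G(u)=z .
$$
We write $A=A_{q-1}$. Note that the order of a non-zero element of $K^q$ at any point is a multiple of $q$.

\begin{lemma}\label{orders}
Let $b\in k$ be a point where $u$ has local degree $e$ prime to $p$, and write $G(T)=\sum_j B_j\,(T-u(b))^j$
with $B_j\in K^q$. Then the following hold.
\begin{enumerate}
\item[(i)] $\ord_b(B_0-b)\geq q$, and $A\,(u-u(b))^{q-1}$ vanishes at $b$.
\item[(ii)] If $e=1$, all the $B_j$ are regular at $b$ and $B_1(b)\neq 0$.
\item[(iii)] If $e\equiv -1 \bmod q$, then $A\,(u-u(b))^{q-1}$ has a simple zero at $b$.
\end{enumerate}
Moreover, if $\deg u\equiv -1\bmod q$, then $\deg_\infty (Au^{q-1})=1$ and $\deg_\infty A_{q-2}<\deg_\infty(Au)$.
\end{lemma}
\pf
In the identity
$$
z-b=(B_0-b)+\sum_{j=1}^{q-1}B_j\,(u-u(b))^j
$$
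the term of index $j$, if non-zero, has order congruent to $je$ modulo $q$. These orders are distinct. So every term
vanishes at $b$, and the one with $je\equiv 1$ has a simple zero. As $B_{q-1}=A$, this gives (i) and (iii).
If $e=1$ then $\ord_b B_j\geq 1-j>-q$ for $j\geq 1$, and (ii) follows.

In the same way, if $\deg u\equiv-1$, the non-zero terms of $z=\sum A_ju^j$ have degrees at infinity congruent to $-j$.
So the last one has degree $1$ and the others have smaller degree.
\cqd

For $g\in K$ let $\Lambda(g)\in K^q$ be the coefficient of $z^{q-1}$ in the basis $1,z,\ldots,z^{q-1}$. The map $\Lambda$
is $K^q$-linear. In terms of $x=z-s$, for any $s\in k$, it reads
$$
\Lambda\Big(\sum_n g_nx^n\Big)=\sum_i g_{iq-1}\,x^{(i-1)q}.
$$

\begin{lemma}\label{cartier}
For every $s\in k$, with $x=z-s$, we have
$$
A=-\frac{\Lambda(u)}{(u')^q}\qquad\text{and}\qquad
A_0-Au^{q-1}=s+\Big(\frac{u}{u'}\Big)^q\Big(\Lambda\Big(\frac{xu'}{u}\Big)+\frac{\Lambda(u)}{u}\Big).
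$$
\end{lemma}
\pf
If $q=p^n$, then $g\,dz\mapsto\Lambda(g)^{1/q}dz$ is the $n$-th iterate of the Cartier operator \cite{C}. That operator
kills exact forms and sends $u^{jp-1}du$ to $u^{j-1}du$. Hence $\Lambda$ kills derivatives, $\Lambda(u^ju')=0$ for
$0\leq j\leq q-2$, and $\Lambda(u^{q-1}u')=(u')^q$. Applying this to $z=\sum A_ju^j$ we get
$$
A\,(u')^q=\Lambda(zu')=-\Lambda(u),\qquad
A_0\Big(\frac{u'}{u}\Big)^q=\Lambda\Big(\frac{zu'}{u}\Big)=s\Big(\frac{u'}{u}\Big)^q+\Lambda\Big(\frac{xu'}{u}\Big),
$$
and both formulas follow.
\cqd

\section{Maps with few free critical points}

We now attach to $u$ a family of maps indexed by $k[z^q]$, and show that its members can be controlled at all their
critical points at once.

\subsection{Schr\"oder maps}

\begin{definition}
The {\it Schr\"oder map} of $u$ with parameter $t\in k[z^q]$ is
$$
f_t=G(t)-A\,(t-u)^{q-1}.
$$
\end{definition}

It is the Taylor polynomial of $G$ of degree $q-2$ centered at $u$, evaluated at $t$. Since $t$, $A$ and $G(t)$ lie in $K^q$,
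\begin{equation}\label{derivative}
f_t'=-A\,u'\,(t-u)^{q-2}.
\end{equation}

\begin{example}
For $q=3$ we get $f_t=z-(u-t)/u'$, which is Newton's method for $u-t$.
\end{example}

\begin{definition}
Let $\Sigma\subset k$ be finite. We call $u$ {\it admissible outside} $\Sigma$ if $\deg u\equiv-1\bmod q$ and, at every
critical point $b\in k\setminus\Sigma$ of $u$, the local degree of $u$ is prime to $p$ and
$\ord_b\big(A\,(u-u(b))^{q-1}\big)<q$.
\end{definition}

In this situation $A\neq 0$ by Lemma \ref{orders}. We denote by $Z$ the finite set of points of $k\setminus\Sigma$ where
$u'\neq 0$ and $A=0$. The points of $k\setminus\Sigma$ where $u'\neq0$ and $A\neq 0$ are called {\it ordinary}.

\begin{lemma}\label{fundamental}{\bf (Fundamental Lemma)}
Let $u$ be admissible outside $\Sigma$. There is a finite set $E\subset k$ with the following property. Take an integer $m$,
values $y_b\in k\setminus E$ for $b\in Z$, a finite set $W$ of ordinary points, and values $y_b\in k$ for $b\in W$.
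Then there is $t\in k[z^q]$ such that
\begin{enumerate}
\item[(i)] $f_t-f_0$ vanishes to order at least $m$ at every point of $\Sigma$;
\item[(ii)] $f_t$ has no pole in $k\setminus\Sigma$, and $f_t(b)=y_b$ for $b\in Z\cup W$;
\item[(iii)] the local degree of $f_t$ is prime to $p$ at every point of $\mathbb{P}^1\setminus\Sigma$;
\item[(iv)] $\infty$ and the points of $Z$ are critical for $f_t$, and every critical point outside $\Sigma\cup Z$ is fixed.
\end{enumerate}
\end{lemma}
\pf
The map $f_t$ is a polynomial in $t$ with coefficients in $K$. So any given finite jet of $f_t$ at a point $b$ depends only on
a finite jet of $t$ in $k[[(z-b)^q]]$. By the Chinese remainder theorem in $k[z^q]$, we can prescribe such jets at finitely many
points, with $\deg t$ as large as we wish. It is therefore enough to treat each kind of point separately. At the points of $\Sigma$
we take $t$ close to $0$. At the other points we use the notation of Lemma \ref{orders}.

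\smallskip
{\it Ordinary points.} At such a point $b$ the map $f_t$ is regular for every $t$. By (\ref{derivative}), $b$ is critical if and
only if $t(b)=u(b)$. In that case $G(t)\in K^q$ takes the value $B_0(b)=b$, so $G(t)-b$ has order at least $q$, while
$A\,(t-u)^{q-1}$ has order $q-1$. Thus $b$ is fixed, with local degree $q-1$, whatever $t$ is. Furthermore
$$
f_t(b)=\sum_{j=0}^{q-2}B_j(b)\,\big(t(b)-u(b)\big)^j
$$
is a non-constant polynomial in $t(b)$, because $B_1(b)\neq0$. So for $b\in W$ we can choose $t(b)$ with $f_t(b)=y_b$.

\smallskip
{\it Critical points of $u$.} For $t=u(b)$ we have $f_t-b=(B_0-b)-A\,(u-u(b))^{q-1}$. The first term has order at least $q$.
The second has positive order less than $q$, congruent to $-e$ modulo $q$, where $e$ is the local degree of $u$. Hence $f_t$ fixes $b$
with local degree prime to $p$. We take $t$ close to $u(b)$.

\smallskip
{\it Points of $Z$.} The polynomial $G_b(T)=\sum B_j(b)(T-u(b))^j\in k[T]$ has non-zero derivative. Let $E$ consist of the points
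$b=G_b(u(b))$ and of the critical values of $G_b$, for all $b\in Z$. As $y_b\notin E$, the equation $G_b(T)=y_b$ has a simple root
$\tau_0\neq u(b)$. Since $A(b)=0$, Hensel's lemma gives $\tau\in k[[(z-b)^q]]$ with $\tau(b)=\tau_0$ and
$$
G(\tau)=y_b+A\,(\tau_0-u(b))^{q-1}.
$$
Then
$$
f_\tau-y_b=A\,\big[(\tau_0-u(b))^{q-1}-(\tau-u)^{q-1}\big].
$$
The bracket has a simple zero at $b$, because $\tau'=0$, $u'(b)\neq0$ and $\tau_0\neq u(b)$. So the local degree is $\ord_bA+1$,
which is greater than $1$ and prime to $p$. We take $t$ close to $\tau$.

\smallskip
{\it Infinity.} As a polynomial in $t$, the map $f_t$ has degree $q-2$ and leading coefficient $A_{q-2}-Au$. By Lemma \ref{orders},
if $\deg t$ is large then
$$
\deg_\infty f_t=(q-2)\deg t+\deg_\infty(Au).
$$
This number is large and congruent to $-1$ modulo $q$.
\cqd

\subsection{Prescribed jets}

The next proposition says that, for large $q$, being a Schr\"oder map is no restriction on a tame jet.

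\begin{proposition}\label{jets}
Let $s\in k$, $x=z-s$, and let $F\in k[[x]]$ be such that $e=\ord(F-F(s))$ is finite and prime to $p$. Let $m>e$ and $q\geq 2m$.
Then there is $v\in k[[x]]$ such that, for every polynomial $u\equiv v\bmod x^{qe}$, we have $f_0\equiv F\bmod x^m$.
\end{proposition}
\pf
Choose $\alpha\in k$ different from $F(s)$, and start from the unit $v=1/(F-\alpha)=v_0+v_ex^e+\cdots$, where $v_0v_e\neq0$.
We will change $v$ by multiples of $x^m$ until
\begin{equation}\label{congruences}
\Lambda(v)\equiv\Big(\frac{v'}{v}\Big)^q,\qquad
\Lambda\Big(\frac{xv'}{v}\Big)\equiv(\alpha-s)\Big(\frac{v'}{v}\Big)^q \qquad \bmod x^{qe}.
\end{equation}
The right-hand sides depend only on $v$ modulo $x^{e+1}$, and will not move. So (\ref{congruences}) prescribes, for $i=1,\ldots,e$,
the coefficient of $x^{iq-1}$ in $v$ and the coefficient of $x^{iq-2}$ in $v'/v$.

Suppose that the conditions of index less than $i$ hold, and multiply $v$ by
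$$
(1+\beta x^{iq-1})(1+\gamma x^{iq-1-e}),\qquad \beta,\gamma\in k .
$$
Since $q\geq 2m\geq 2e+2$, this changes neither $v$ modulo $x^m$ nor the coefficients already adjusted. It adds $-\beta$ to the
coefficient of $x^{iq-2}$ in $v'/v$, and $\beta v_0+\gamma v_e$ to the coefficient of $x^{iq-1}$ in $v$. Both conditions of index $i$
can thus be met, and after $e$ steps (\ref{congruences}) holds.

These congruences involve only $v$ modulo $x^{qe}$, so they hold for $u$ as well. The function $(u/u')^q$ has order $-q(e-1)$,
and $f_0=A_0-Au^{q-1}$. Lemma \ref{cartier} now gives $f_0\equiv\alpha+1/u\bmod x^q$, and $\alpha+1/u\equiv F\bmod x^m$.
\cqd

\section{Proof of Theorem \ref{main}}

For part (a), take $q=p$ if $p$ is odd and $q=4$ if $p=2$. Choose an integer $N\geq\max(2,\#S)$ with $N\equiv-1\bmod q$, and
$c\in k\setminus\{0,-1\}$. Put
$$
u=\big((z^N+1)^{q-1}+c\big)^{q-1}.
$$
Its degree $D=N(q-1)^2$ is congruent to $-1$ modulo $q$. Its finite critical points are $0$, with local degree $N$, and the roots of
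$z^N+1$ and of $(z^N+1)^{q-1}+c$, with local degree $q-1$. By Lemma \ref{orders}(iii), $u$ is admissible outside $\Sigma=\emptyset$.

Let us count the zeros of $A$. Let $e_1,\ldots,e_\nu$ be the local degrees of $u$ at its finite critical points, so that $\nu\geq2$ and
$\sum(e_i-1)=D-1$. By Lemma \ref{orders}, $A$ has poles of orders $(q-1)e_i-1$ at these points, no other finite pole, and
$\deg_\infty A=1-(q-1)D$. The number of its finite zeros, with multiplicity, is therefore
$$
1-(q-1)D+\sum_{i=1}^\nu\big((q-1)e_i-1\big)=(q-2)(\nu-1)>0 .
$$
So $Z$ is not empty, and $0\notin Z$. If $\zeta^N=1$, the uniqueness of $G$ gives $A(\zeta z)=\zeta A(z)$. Hence $\#Z\geq N\geq\#S$.

The statement to be proved is invariant under conjugation by translations. We may therefore assume that $S$ consists of ordinary
points and is disjoint from $E$. Apply the Fundamental Lemma with a surjection $b\mapsto y_b$ from $Z$ onto $S$, with $W=S$, and with
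$y_s=h(s)$. The resulting $f_t$ is a tame polynomial that extends $h$. The critical points in $Z$ are mapped onto $S$, and all the other
critical points are fixed. This proves (a).

\smallskip
For part (b), add to $S$ the points $F_s(s)$ not already in it, with the series $z$ at each of them. Then $F_s(s)\in S$ for all $s\in S$.
Increase $m$ so that it exceeds all the orders $e_s=\ord(F_s-F_s(s))$, and choose $q\geq 2m$. As $p$ is odd, $q\geq5$.
Let $v_s$ be the series given by Proposition \ref{jets}, and let $u_1$ be a polynomial with $u_1\equiv v_s\bmod (z-s)^{qe_s}$ for all $s$.
Consider
$$
u=u_1+w\prod_{s\in S}(z-s)^{qe_s},
$$
where $w$ is a general polynomial of large degree $n\equiv-1\bmod q$. Then $\deg u\equiv-1\bmod q$.

For a given $b\in k\setminus S$, the Taylor coefficients of $u$ at $b$ of orders $1$, $2$ and $q-1$ are independent affine functions
of $w$. So the vanishing of the first one together with one of the others is a condition of codimension two on $w$. As $b$ moves in
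dimension one, for general $w$ every critical point $b\in k\setminus S$ of $u$ is simple and satisfies $\Lambda(u)(b)\neq0$. At such a point
Lemma \ref{cartier} gives $\ord_bA=-q$, so $A\,(u-u(b))^{q-1}$ has order $q-2$. Thus $u$ is admissible outside $\Sigma=S$.

Pick an ordinary point $y\notin E$, and apply the Fundamental Lemma with $W=\{y\}$ and all the prescribed values equal to $y$.
At each $s\in S$ we have $f_t\equiv f_0\equiv F_s\bmod(z-s)^m$, so $f_t$ is a tame polynomial. The finite set $S\cup Z\cup\{y\}$ is forward
invariant, and the critical points outside it are fixed. Hence $f_t$ is post-critically finite.
\cqd

\begin{corollary}
For every prime $p$ and every $r$ there is a critical portrait of tame polynomials whose realizations in characteristic $p$ form a set of
dimension at least $r$ in the moduli space of rational maps. In particular Levy's conjecture is false in every positive characteristic.
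\end{corollary}
\pf
Apply Theorem \ref{main}(a) to $r+3$ points that are algebraically independent over $\mathbb{F}_p$. Their cross-ratios are algebraic over
any field of definition of any conjugate of $f$. So the point of moduli of $f$ has transcendence degree at least $r$. It lies in the
constructible set, defined over $\mathbb{F}_p$, of the maps with the portrait of $f$. Polynomials are not Latt\`es maps, since they
have a totally ramified fixed point.
\cqd

\begin{example}\label{two}
In characteristic two the jets of a tame map $f$ are not arbitrary (compare \cite{SY}). Let $f^{[j]}$ denote the Hasse derivatives, and let
$\sigma=f^{[3]}/f'-(f^{[2]}/f')^2$ be the normalized Schwarzian derivative, so that $\sigma\,dz^2$ is a quadratic differential. We have
$\sigma'=0$, so its poles have even order. At a point of odd local degree $e$ the pole has order at most two, with leading coefficient
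$\binom{e}{3}-\binom{e}{2}^2\equiv0\bmod2$. Thus $\sigma\,dz^2$ is regular on $\mathbb{P}^1$, and $\sigma=0$. In particular no tame map is
congruent to $z+z^3$ modulo $z^4$.
\end{example}

\section{Proof of Theorem \ref{dimension}}

Put $m=\lfloor d/p\rfloor$. Let $\mathcal{C}$ be the variety over $\Fbar$ of the polynomials $g=z^d+b_2z^{d-2}+\cdots+b_d$ such that $g'$ divides
$g^d$, that is, whose finite critical values are all zero. It is a cone when $b_i$ is given weight $i$.

\begin{lemma}\label{cone}
The dimension of $\mathcal{C}$ is at most $m$.
\end{lemma}
\pf
Take a point $g$ of $\mathcal{C}$ over an algebraically closed field, and write
$$
g=\prod_{i=1}^r(z-\alpha_i)^{e_i}\prod_{j=1}^n(z-\beta_j)^{pn_j},
$$
where the roots are distinct and $p\nmid e_i$. Then $r\geq1$ and $n\leq(d-r)/p$. The zeros of $g'/g$ are roots of $g$ different from the
$\alpha_i$. Since $\sum e_i\equiv d\not\equiv0\bmod p$, we get
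\begin{equation}\label{log}
\frac{g'}{g}=\sum_{i=1}^r\frac{e_i}{z-\alpha_i}=d\;\frac{\prod_j(z-\beta_j)^{m_j}}{\prod_i(z-\alpha_i)},
\qquad m_j\geq0,\quad\sum_jm_j=r-1 .
\end{equation}
Let $L$ be the field generated over $\Fbar$ by the roots. Its transcendence degree is the dimension of the $L$-vector space of its derivations.
Extend a derivation $\delta$ to $L(z)$ by $\delta z=0$, and put
$$
F=\sum_{i=1}^r\frac{e_i\,\delta\alpha_i}{z-\alpha_i}.
$$
Then $F'=-\delta(g'/g)$, which by (\ref{log}) has order at least $m_j-1$ at $\beta_j$. Also $\sum e_i\alpha_i=0$, so $F$ has order at least $2$ at infinity.

For each $j$ we impose $\lfloor m_j/p\rfloor+1$ linear conditions on $\delta$. We ask for the vanishing of the Taylor coefficients of $F$ at $\beta_j$
whose order is less than $m_j$ and divisible by $p$. If $p\mid m_j$, we also ask that $\delta\beta_j=0$. Under these conditions $F$ has order at least
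$m_j$ at each $\beta_j$. It then has at least $r+1$ zeros and at most $r$ poles, so $F=0$ and $\delta\alpha_i=0$ for all $i$. Now (\ref{log}) gives
$\delta\beta_j=0$ when $p\nmid m_j$, and hence $\delta=0$. Therefore the transcendence degree of $L$ is at most
$$
n+\sum_j\lfloor m_j/p\rfloor\leq\frac{d-r}{p}+\frac{r-1}{p}<m+1 .
$$
\cqd

We deduce the bound by the usual estimate for escaping critical points, as in \cite{I1,BIJL}. By Lemma \ref{cone} there are weighted homogeneous
polynomials $H_1,\ldots,H_m$ over $\Fbar$, of positive weights, whose only common zero on $\mathcal{C}$ is $z^d$. Suppose that the coefficients
of $f$ have transcendence degree greater than $m$. Then one of them is transcendental over $L_0=\Fbar(H_1(f),\ldots,H_m(f))$. So an algebraically
closed field containing them has a non-archimedean absolute value, trivial on $L_0$, for which $\rho=\max|a_i|^{1/i}>1$.

Choose $\pi$ with $|\pi|=\rho$, and put $g(z)=\pi^{-d}f(\pi z)$. This polynomial has integral coefficients. Its reduction $\bar g$ is different from
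$z^d$ and is a common zero of the $H_j$. For $|z|>\rho$ we have $|f(z)|=|z|^d$, so such points have infinite orbits. Hence the finite critical values
of $f$ have absolute value at most $\rho$, and those of $g$ have absolute value at most $\rho^{1-d}<1$. Since $g'/d$ is monic with integral
coefficients, every root of $\bar g'$ is the reduction of a root of $g'$. Thus $\bar g$ lies on $\mathcal{C}$, a contradiction.

It remains to see that the bound is attained when $d>p$. Write $d=pm+c$, and let $R$ be a monic polynomial of degree $m$ whose other coefficients
are algebraically independent. If $c=1$, take $f=zR(z^p)$, which sends its finite critical points to the fixed point $0$. If $2\leq c\leq p-1$, take
$$
f=\frac{c}{c-1}\,z+z^cR(z^p).
$$
Then $f'=c\,(f-z)/z$, so the critical points are fixed. At a finite critical point $z^{c-1}R(z^p)=-1/(c-1)$, and so
$f''=c(c-1)z^{c-2}R(z^p)$ does not vanish there.
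\cqd

\begin{example}\label{levy}
For odd $p$ and every $a\in k$, the polynomial $z^{p+2}+az^2+2z$ has $p+1$ finite critical points, all simple and fixed. Each conjugacy class contains
only finitely many of these polynomials, contrary to \cite[Theorem 1.10]{L}. The proof given there keeps only the leading terms of the critical
relations. The discarded terms involve the coefficients of the map, which need not be integral over the ring generated by the critical values.
\end{example}

\begin{example}
For rational maps tame rigidity fails already in degree $p$, and with four post-critical points. Let $p$ be odd, $\lambda\neq0,\pm1$, and
$$
f=\Big(\frac{z-\lambda}{z-1}\Big)^{(p+1)/2}\Big(\frac{z+1}{z+\lambda}\Big)^{(p-1)/2},
\qquad\text{so that}\qquad
\frac{f'}{f}=\frac{(\lambda^2-1)\,z}{(z^2-\lambda^2)(z^2-1)} .
$$
The only critical points other than zeros and poles are $0$ and $\infty$, and they are simple. So $f$ is tame. It exchanges $0$ with $\lambda$
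and $1$ with $\infty$, and its post-critical set is exactly $\{0,1,\infty,\lambda\}$.
\end{example}

\section{Proof of Theorem \ref{oort}}

By a lift of $f$ we mean, as in \cite{T}, a map $\tilde f$ of the same degree, over a discrete valuation ring of characteristic zero, whose
reduction is $f$. The obstruction comes from the sign of the monodromy, that is, from the discriminant of an iterate (compare \cite{AHM}).

Let $g$ be a tame map of degree $d$ in any characteristic, and let $R_g$ be its ramification divisor. The geometric monodromy group of $g$ is
generated by the inertia groups. Each of these is generated by a permutation whose cycle lengths are the local degrees along a fiber. So the group
consists of even permutations if and only if the divisor $g_*R_g$ has even coefficients. For the second iterate $R_{g\circ g}=R_g+g^*R_g$, and the
divisor in question is
\begin{equation}\label{branch}
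g_*g_*R_g+d\,g_*R_g .
\end{equation}

The map $f$ of the theorem is the Newton map $z-\Phi/\Phi'$ of $\Phi=z^p+z^{p-1}+z+c$. Outside finitely many values of $c$, the polynomial $\Phi$
has $p$ distinct non-zero roots. Then $f$ has degree $p$, its finite poles are simple, and
$$
f'=\frac{2z^{p-3}\,\Phi}{(\Phi')^2}.
$$
The $p+1$ fixed points of $f$ are the roots of $\Phi$ and $\infty$, and all of them are simple critical points. The local degree at $0$ is $p-2$,
and there is no other critical point. Thus $f$ is tame, and
$$
R_f=\sum_{f(x)=x}[x]+(p-3)[0].
$$
It is post-critically finite because it is defined over a finite field. For $g=f$ the divisor (\ref{branch}) has even coefficients, so the
monodromy group of $f\circ f$ consists of even permutations.

As rational functions of $c$, the points $f(0)=-c$ and $f(f(0))$ have degrees $1$ and $2$ at infinity. Substituting them in $\Phi$ gives functions
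of degrees $p$ and $2p$, which are therefore not identically zero. Discarding finitely many more values of $c$, we may assume that neither $f(0)$
nor $f(f(0))$ is a fixed point.

Suppose now that $\tilde f$ is a lift such that the monodromy group of $\tilde f\circ\tilde f$ consists of even permutations. Extend the valuation to an
algebraic closure. The Wronskian of $\tilde f$ reduces to that of $f$, so $R_{\tilde f}$ reduces to $R_f$. Hence for each fixed point $x$ of $f$ there
is exactly one critical point $\tilde x$ of $\tilde f$ reducing to $x$, and it is simple. All the other critical points reduce to $0$. By our choice of
$c$, the part of the divisor (\ref{branch}) for $g=\tilde f$ that reduces to $x$ is
$$
[\tilde f(\tilde f(\tilde x))]+p\,[\tilde f(\tilde x)].
$$
Its coefficients are even, so $y=\tilde f(\tilde x)$ is a fixed point of $\tilde f$. The fiber $\tilde f^*[y]$ reduces to $f^*[x]$, in which $x$ has
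multiplicity $2$. This multiplicity is entirely accounted for by $2[\tilde x]$. But $y$ also belongs to the fiber and reduces to $x$, so $y=\tilde x$.

We conclude that $\tilde f$ has $p+1$ distinct fixed points with multiplier $0$, and these are all its fixed points. The multipliers $\mu$ of the fixed
points of a rational map, when different from $1$, satisfy $\sum 1/(1-\mu)=1$, see \cite[Theorem 1.14]{Si}. This gives $p+1=1$, which is impossible in
characteristic zero.
\cqd

The iterates of $f$ are tame, so their inertia groups are cyclic and $f$ satisfies the hypotheses of the dynamical Oort conjecture. The sign gives no
information on tame maps in characteristic two, and we do not know whether the conjecture holds there.

\end{document}
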